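\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{propn}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\numberwithin{equation}{section}
\newenvironment{rlist}{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}{\end{enumerate}}

\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Cm}{\mathsf{C}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\nphi}{\mathfrak{n}_{\varphi}}
\newcommand{\mphi}{\mathfrak{m}_{\varphi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dom}{\operatorname{Dom}}
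\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Haagerup property for weights and inclusions]{The Haagerup property via quantum Markov semigroups for weights and for arbitrary expected inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be any normal semifinite faithful weight on a von Neumann algebra with separable predual. The Haagerup approximation property is shown to be equivalent to the existence of a KMS-symmetric semigroup of unital, $\varphi$-preserving completely positive maps with compact $L^2$-implementations, and to the existence of a conservative quantum Dirichlet form with discrete spectrum. This answers a question of Caspers and Skalski. The result is proved relative to an arbitrary expected subalgebra, and shows in particular that the relative Haagerup property never depends on the conditional expectation. For infinite weights the reciprocals of the eigenvalues of the form have a divergent sum, and for $(B(\ell^2),\Tr)$ this is the only restriction on how fast the eigenvalues can grow.
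\end{abstract}

\maketitle

The Haagerup approximation property of a finite von Neumann algebra goes back to M.\,Choda \cite{Cho}. P.\,Jolissaint \cite{Jol} proved that the approximating maps can be taken unital and trace preserving. Together with F.\,Martin \cite{JM}, and building on work of J.-L.\,Sauvageot \cite{Sau}, he showed that they can be arranged into a semigroup. The property was extended to all von Neumann algebras in \cite{CS1} and \cite{OT1}. M.\,Caspers and A.\,Skalski \cite{CS2} then characterised it, for a given faithful normal \emph{state}, in three ways: by unital state preserving (\emph{Markov}) approximating maps, obtained also in \cite{OT2}; by $L^2$-compact KMS-symmetric Markov semigroups; and by conservative Dirichlet forms with discrete spectrum. In Section 4 of \cite{CS2} they asked whether Markov approximations exist for \emph{weights}, and noted that this was unknown even for $(B(\ell^2),\Tr)$.

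A parallel theory concerns the Haagerup property of $\M$ relative to a subalgebra $\N$, introduced for tracial algebras by F.\,Boca \cite{Boca} and S.\,Popa \cite{Popa}. In that setting Markov approximations were obtained by J.\,Bannon and J.\,Fang \cite{BF}, and a description by Dirichlet forms by F.\,Cipriani and Sauvageot \cite{CiS}. For general expected inclusions the property was defined by Caspers, M.\,Klisse, Skalski, G.\,Vos and M.\,Wasilewski \cite{CKSVW}. Their Theorem A says that \emph{if $\N$ is finite}, then it does not depend on the conditional expectation and is witnessed by Markov maps.

In this article both finiteness assumptions, on the weight and on the subalgebra, are removed. We consider an arbitrary expected inclusion $\N\subset\M$ and an arbitrary normal semifinite faithful operator valued weight $\W$ from $\M$ to $\N$, normalised by a central factor. We prove that the relative Haagerup property is equivalent to the existence of KMS-symmetric, unital, $\W$-preserving approximating maps (Theorem \ref{Thm=Equiv}). If $\M_*$ is separable, it is also equivalent to the existence of a semigroup of such maps (Theorem \ref{Thm=Semigroup}), and of a conservative completely Dirichlet form with relatively compact resolvent (Theorem \ref{Thm=Dirichlet}). Taking $\N=\bc$ answers the question of \cite{CS2} and extends the three characterisations to all weights. Taking for $\W$ a conditional expectation extends Theorem A of \cite{CKSVW} to all $\N$.

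The conclusion is stronger than that of \cite{CS2} even for states. Our semigroup is compact in the GNS and in the KMS embedding at the same time, and its generator commutes with the modular group up to arbitrarily small compact operators. Exact commutation is possible only for almost periodic weights. For infinite weights a new spectral constraint appears: the eigenvalues $\lambda_n$ of the form must satisfy $\sum_{\lambda_n\neq0}\lambda_n^{-1}=\infty$. We show that for $(B(\ell^2),\Tr)$ this bound on their growth is optimal.

Three ideas are taken from earlier work: smoothing a map by the modular group and then cutting it by a function of its value at $1$ \cite[Lemma 3.3]{CS2}; restoring unitality by a rank one map \cite[Proposition 3.12]{CS2}; and using $\sum_n(\id-\Psi_n)$ as a generator \cite{Sau,JM}. Each needs a modification. We smooth with the Cauchy kernel, which gives estimates independent of the norms involved and makes crossed products unnecessary. A defect of infinite weight cannot be repaired by one rank one map, so we use an infinite chain of them. Finally, for infinite weights $L^2$-convergence does not keep the limit semigroup unital, so we construct it on the predual.

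The article is organised as follows. Section 1 fixes the notation. Section 2 defines the property for operator valued weights and develops the smoothing procedure. Section 3 produces the Markov maps, and Section 4 collects the resulting equivalences. Section 5 treats semigroups, and Section 6 treats Dirichlet forms and their eigenvalues.

Von Neumann algebras are assumed to be $\sigma$-finite, and in Sections 5 and 6 to have separable preduals. Inner products are linear on the left.

\section{Preliminaries regarding weights and $L^2$-implementations}

Fix a unital inclusion $\N\subset\M$ admitting a faithful normal conditional expectation. Put $\Cm=\N'\cap\M$ and let $\Z$ be the centre of $\N$. Fix a faithful normal state $\omega$ on $\N$, with GNS vector $\Omega\in L^2(\N)$ and modular conjugation $J_\N$. Let $\Hil$ be the standard Hilbert space of $\M$, with conjugation $J$.

Let $\W$ be a normal semifinite faithful (n.s.f.) operator valued weight from $\M$ to $\N$ and put $\varphi=\omega\circ\W$. We write $\nphi$ and $\mphi$ for the usual ideal and subalgebra, $\Lambda:\nphi\to\Hil$ for the GNS map, $\Delta$ for the modular operator and $\sigma$ for the modular group. A reader interested only in weights may take $\N=\bc$, so that $\Cm=\M$ and $\W=\varphi$.

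We need the following facts from \cite[Part I, Section 4, and Part II, Section 6]{Haa2}. The weight $\varphi$ determines $\W$. The group $\sigma$ restricts to $\sigma^\omega$ on $\N$, so it preserves $\Cm$ and fixes $\Z$, and $\W\circ\sigma_t=\sigma_t^\omega\circ\W$. The Connes cocycle of two weights of the form $\omega\circ\W$ lies in $\Cm$. As the inclusion is expected, $\W$ restricts to a semifinite operator valued weight from $\Cm$ to $\Z$. Consequently there is a $\varphi$-preserving conditional expectation $E_\Cm$ onto $\Cm$, and we can fix a sequence $e_n\in\Cm^+$ increasing to $1$ with each $\W(e_n)$ bounded.

The maps $\Lambda$ and $\sigma_{-i/2}$ have weakly closed graphs. If $c=c^*\in\nphi\cap\Dom\sigma_{-i/2}$, then
\begin{equation}\label{Eqn=J}
\sigma_{-i/2}(c)\in\nphi,\qquad \Lambda(\sigma_{-i/2}(c))=J\Lambda(c).
\end{equation}
For $x\in\mphi$ put $\iota(x)=\Delta^{1/4}\Lambda(x)$. The map $\iota$ is injective and has dense range. There is an injective positive linear map $d\mapsto\varphi_d$ from $\mphi$ onto a dense subspace of $\M_*$, given by $\varphi_{y^*y}(x)=\la Jx^*J\Lambda(y),\Lambda(y)\ra$. It satisfies $\varphi_d(1)=\varphi(d)$ and
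\begin{equation}\label{Eqn=Pairing}
\varphi_d(x)=\la\Lambda(x),J\Lambda(d)\ra\quad(x\in\nphi),\qquad
\varphi_d(x)=\varphi_x(d)=\la\iota(x),\iota(d^*)\ra\quad(x\in\mphi).
\end{equation}
The normal positive functionals dominated by $\varphi$ are the $\varphi_d$ with $d\in\mphi$, $0\leq d\leq1$, and $\varphi$ is their pointwise supremum on $\M^+$. By \cite[Lemma 1.2]{Haa1}, for self-adjoint $d\in\mphi$,
\begin{equation}\label{Eqn=Haagerup}
\|\varphi_d\|=\inf\{\varphi(h)+\varphi(k): d=h-k,\ h,k\in\mphi^+\}.
\end{equation}

\begin{deft}
A normal completely positive map $\Phi:\M\to\M$ is \emph{admissible} if $\varphi\circ\Phi\leq C\varphi$ for some $C$. It is \emph{sub-Markov} if $\Phi(1)\leq1$ and $\varphi\circ\Phi\leq\varphi$, and \emph{Markov} if $\Phi(1)=1$ and $\varphi\circ\Phi=\varphi$ on all of $\M^+$.
\end{deft}

An $\N$-bimodular Markov map satisfies $\W\circ\Phi=\W$, as $\varphi$ determines $\W$. An admissible map has bounded \emph{GNS} and \emph{KMS implementations}
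\[
T_\Phi\Lambda(x)=\Lambda(\Phi(x)),\qquad\Phi^{(2)}\iota(x)=\iota(\Phi(x)).
\]
They belong to the family $S_\Phi(z)=\Delta^z\Phi^{(2)}\Delta^{-z}$, $|\operatorname{Re}z|\leq\frac14$, which is weakly continuous, analytic in the open strip and bounded by $(C\|\Phi\|)^{1/2}$; see \cite[Section 3]{OT2}. We have $S_\Phi(-\frac14)=T_\Phi$ and $S_\Phi(\frac14)=JT_\Phi J$. The map $\Phi$ is $\N$-bimodular if and only if $T_\Phi$ commutes with $\N$ and $J\N J$. By analytic continuation this holds if and only if $\Phi^{(2)}$ commutes with them.

The \emph{KMS-adjoint} of $\Phi$ is the admissible map $\Phi^\dagger$ determined by $\varphi_d\circ\Phi=\varphi_{\Phi^\dagger(d)}$, $d\in\mphi$ (see \cite{Petz}). We have $\Phi^{\dagger\dagger}=\Phi$ and
\[
(\Phi^\dagger)^{(2)}=(\Phi^{(2)})^*,\qquad T_{\Phi^\dagger}=S_\Phi(\tfrac14)^*=JT_\Phi^*J .
\]
Moreover $\varphi\circ\Phi\leq\varphi$ if and only if $\Phi^\dagger(1)\leq1$. We call $\Phi$ \emph{KMS-symmetric} if $\Phi=\Phi^\dagger$.

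\begin{lem}\label{Lem=Convergence}
For a net of sub-Markov maps the following are equivalent: $\Phi_i\to\id$ point-$\sigma$-weakly; $T_{\Phi_i}\to1$ strongly; $\Phi_i^{(2)}\to1$ strongly.
\end{lem}

\begin{proof}
The implementations are contractions, so they converge to $1$ strongly as soon as they do weakly. By \eqref{Eqn=Pairing}, each of the last two conditions therefore says that $\Phi_i(x)\to x$ $\sigma$-weakly for $x\in\mphi$. Assume this, and take $x\in\M$ and a normal state $\rho$. The Cauchy--Schwarz inequality gives
\[
|\rho(\Phi_i(x-e_nxe_n))|\leq2\|x\|\,\rho(1-\Phi_i(e_n))^{1/2}\longrightarrow2\|x\|\,\rho(1-e_n)^{1/2}.
\]
As $e_nxe_n\in\mphi$ and $n$ is arbitrary, $\rho(\Phi_i(x))\to\rho(x)$.
\end{proof}

We also use the \emph{$u$-topology} on normal maps, in which $\Phi_i\to\Phi$ means that $\|\rho\circ\Phi_i-\rho\circ\Phi\|\to0$ for all $\rho\in\M_*$. On bounded sets composition is jointly $u$-continuous. By the Hahn--Banach theorem a convex set of normal maps has the same closure in the $u$-topology as in the point-$\sigma$-weak topology.

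\section{Definition of the Haagerup property for operator valued weights}

For $a\in\M$ with $\W(a^*a)$ bounded define $\ell(a):L^2(\N)\to\Hil$ by $\ell(a)n\Omega=\Lambda(an)$. For $x\in\M$ and $n\in\N$,
\[
\ell(a)^*\ell(b)=\W(a^*b),\qquad x\ell(a)n=\ell(xan),\qquad JnJ\ell(a)=\ell(a)J_\N nJ_\N .
\]
Let $\K=\K_\W$ be the closed linear span of the operators $\ell(a)\ell(b)^*$. It is a C$^*$-subalgebra of $(J\N J)'$. If $Y\in(J\N J)'$ then $\ell(a)^*Y\ell(b)\in\N$, so
\begin{equation}\label{Eqn=Hereditary}
\K\,(J\N J)'\,\K\subset\K .
\end{equation}
If $\N=\bc$, then $\K$ consists of the compact operators on $\Hil$. If $\W$ is a conditional expectation with Jones projection $e_\N$, then $\K$ is the closed span of $\M e_\N\M$, which is the algebra of relatively compact operators of \cite{CKSVW}.

\begin{deft}\label{Dfn=HAP}
A map $\Phi$ is \emph{$\W$-compact} if it is admissible, $\N$-bimodular and $T_\Phi\in\K_\W$. The triple $(\M,\N,\W)$ has the \emph{Haagerup property} if some norm bounded net of $\W$-compact maps converges to $\id$ point-$\sigma$-weakly.
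\end{deft}

For a conditional expectation, the \emph{relative Haagerup property} of \cite[Section 3]{CKSVW} asks in addition that $\varphi\circ\Phi_i\leq\varphi$ and that the convergence be point-strong. For $\N=\bc$ the latter notion is the usual Haagerup approximation property of $\M$; see \cite[Section 3]{CKSVW} and \cite[Theorem 4.1]{CS2}.

We want to average over the modular group. For $\N\neq\bc$ its action on $\K$ need not be norm continuous, so the next lemma requires an argument.

\begin{lem}\label{Lem=Kaverage}
If $X\in\K$ and $f\in L^1(\br)$, then the weak integral $\int f(t)\Delta^{it}X\Delta^{-it}dt$ lies in $\K$.
\end{lem}

\begin{proof}
We may assume that $f$ is a probability density and that $X=\ell(a)\ell(a)^*$. Then $\Delta^{it}X\Delta^{-it}=\ell(\sigma_t(a))\ell(\sigma_t(a))^*$. Let $(g_n)$ be a real orthonormal basis of $L^2(\br,f\,dt)$ and put $a_n=\int g_n(t)\sigma_t(a)f(t)dt$. Parseval's identity gives
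\[
\sum_na_na_n^*\leq\|a\|^2,\qquad\sum_n\ell(a_n)^*\ell(a_n)\leq\|\ell(a)\|^2,
\]
and shows that our integral equals $AA^*$, where $A=[\ell(a_1),\ell(a_2),\dots]:L^2(\N)\otimes\ell^2\to\Hil$.

Let $\eps>0$ and let $P$ be the spectral projection of $A^*A\in\N\bar\otimes B(\ell^2)$ for $(\eps,\infty)$. Let $p_k\in B(\ell^2)$ project onto the first $k$ coordinates, where $k\geq\|\ell(a)\|^2/\eps$, $k\geq1$. Over the finite central summand of $\N$ the centre valued trace of $P$ is at most $k$. Over the properly infinite summand $1\otimes1$ is equivalent to $1\otimes p_k$. Hence $P=VV^*$ for a partial isometry $V=[v_{nj}]\in\N\bar\otimes B(\ell^2)$ with $V=V(1\otimes p_k)$.

The series $b_j=\sum_na_nv_{nj}$ converge strongly in $\M$, being products of a bounded row and a bounded column. As $\Lambda$ is closed, the $j$-th column of $AV$ is $\ell(b_j)$. Thus $APA^*=\sum_{j\leq k}\ell(b_j)\ell(b_j)^*\in\K$, while $\|AA^*-APA^*\|\leq\eps$.
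\end{proof}

For a parameter $r\geq20$ put
\[
\kappa(t)=\frac{r}{\pi(r^2+t^2)},\qquad\eta=\frac3{2r}.
\]
Since $\kappa(t)/\kappa(t+\zeta)=(1+\frac{\zeta}{t+ir})(1+\frac{\zeta}{t-ir})$, and $(1-u)^{-2}-1\leq3u$ for $0\leq u\leq\frac1{10}$, we have
\begin{equation}\label{Eqn=Cauchy}
|\kappa(t+\zeta)-\kappa(t)|\leq\frac{3|\zeta|}{r}\kappa(t),\qquad t\in\br,\ \zeta\in\bc,\ |\zeta|\leq2 .
\end{equation}
The \emph{$r$-averages} of $x\in\M$ and of an admissible map $\Phi$ are
\[
\bar x=\int\kappa(t)\sigma_t(x)dt,\qquad\bar\Phi=\int\kappa(t)\,\sigma_t\circ\Phi\circ\sigma_{-t}\,dt .
\]
The element $\bar x$ is analytic for $|\operatorname{Im}\zeta|<r$, with $\sigma_\zeta(\bar x)=\int\kappa(t-\zeta)\sigma_t(x)dt$. For $x\in\Cm^+$ normality gives $\W(\bar x)=\W(x)$. Averaging of maps commutes with $\dagger$, and preserves bimodularity, unitality and the sub-Markov property. It is $u$-continuous on bounded sets, since $t\mapsto\rho\circ\sigma_t$ is norm continuous for $\rho\in\M_*$.

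\begin{lem}\label{Lem=Average}
Let $\Phi$ be admissible. If $T_\Phi\in\K$ or $\Phi^{(2)}\in\K$, then $S_{\bar\Phi}(z)\in\K$ for all $z$. In particular, if $\Phi$ is $\W$-compact then so are $\bar\Phi$ and $\bar\Phi^\dagger$. If $\Phi$ is sub-Markov, then $\|S_{\bar\Phi}(z)-\bar\Phi^{(2)}\|\leq3|z|/r$ for $z=-\frac14$ and for $z\in i\br$.
\end{lem}

\begin{proof}
For $z,z'$ in the strip,
\[
S_{\bar\Phi}(z)=\int\kappa(t+i(z-z'))\Delta^{it}S_\Phi(z')\Delta^{-it}dt .
\]
This is clear for $z-z'\in i\br$ and follows in general by analytic continuation in $z$. Now apply Lemma \ref{Lem=Kaverage}. The estimate follows from \eqref{Eqn=Cauchy} with $z'=0$, together with the triangle inequality for large imaginary $z$.
\end{proof}

A unital KMS-symmetric map preserves $\varphi$ on $\mphi$. This alone does not give $\varphi\circ\Phi=\varphi$, because distinct normal weights can agree on $\mphi$. We therefore call $\Phi$ \emph{regular} if it preserves $\Dom\sigma_{-i/2}$ and $\|\sigma_{-i/2}(\Phi(x))\|\leq C\|\sigma_{-i/2}(x)\|$ on that domain for some $C$. Averages are regular. Indeed, putting $\Phi^\sharp=\int\kappa(t+\frac i2)\,\sigma_t\circ\Phi\circ\sigma_{-t}\,dt$, we have
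\begin{equation}\label{Eqn=Sharp}
\sigma_{-i/2}\circ\bar\Phi=\Phi^\sharp\circ\sigma_{-i/2}\ \text{ on }\Dom\sigma_{-i/2},\qquad\|\Phi^\sharp-\bar\Phi\|\leq\eta\|\Phi\| .
\end{equation}

\begin{lem}\label{Lem=Regular}
A unital, KMS-symmetric, regular map $\Phi$ is Markov.
\end{lem}

\begin{proof}
We have $\varphi\circ\Phi\leq\varphi$, as $\Phi^\dagger(1)=1$. The elements $c_n=\Phi(\bar e_n)\in\mphi^+$ increase to $1$, and the sequence $c_n'=\sigma_{-i/2}(c_n)$ is bounded. Hence $c_n'\to1$ $\sigma$-weakly. For $y\in\M$, by \eqref{Eqn=J},
\[
\varphi(\Phi(y^*y))\geq\varphi_{\bar e_n}(\Phi(y^*y))=\varphi_{c_n}(y^*y)\geq\varphi_{c_n^2}(y^*y)=\|yJ\Lambda(c_n)\|^2=\|\Lambda(yc_n')\|^2 .
\]
If the left side is finite, closedness of $\Lambda$ gives $y\in\nphi$ and $\|\Lambda(y)\|^2\leq\varphi(\Phi(y^*y))$.
\end{proof}

\section{Independence of the weight and Markov property of the approximating maps}

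We first change the operator valued weight, then make the maps sub-Markov, and finally make them Markov.

\begin{lem}\label{Lem=Transfer}
Let $\W'$ be another n.s.f.\ operator valued weight from $\M$ to $\N$, and put $\psi=\omega\circ\W'$. Let $a\in\Cm$ be such that $t\mapsto[D\psi:D\varphi]_t\sigma_t(a)$ has an analytic extension $\zeta\mapsto a(\zeta)$ to $|\operatorname{Im}\zeta|<2$. If $\Phi$ is $\W$-compact, then $\Psi=a\Phi(a^*\cdot a)a^*$ is $\W'$-compact.
\end{lem}

\begin{proof}
All $a(\zeta)$ lie in $\Cm$, and $\Psi$ is bimodular. Apply the formula for right multiplication by analytic elements \cite[Lemma VIII.3.18]{Tak} to the balanced weight of $\varphi$ and $\psi$. For $|\operatorname{Im}\zeta|\leq1$, $x\in\mathfrak n_\psi$ and $y\in\nphi$ it gives
\[
\Lambda_\varphi(xa(\zeta))=Ja(\zeta+\tfrac i2)^*J\Lambda_\psi(x),\qquad
\Lambda_\psi(ya(\zeta)^*)=Ja(\zeta-\tfrac i2)J\Lambda_\varphi(y).
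\]
The case $\zeta=0$ shows that $\Psi$ is admissible for $\psi$, and that its GNS implementation is $Y_-T_\Phi Y_+^*$, where $Y_\pm=aJa(\pm\frac i2)J$. As $a(\zeta)$ commutes with $\N$, the second formula also gives
\[
Y_-\ell_\varphi(y)=\ell_\psi(aya^*),\qquad Y_+\ell_\varphi(y)=\ell_\psi(aya(i)^*).
\]
Hence $Y_-\K_\W Y_+^*\subset\K_{\W'}$.
\end{proof}

\begin{propn}\label{Prop=Independence}
The Haagerup property of $(\M,\N,\W)$ does not depend on $\W$.
\end{propn}

\begin{proof}
Let $(\Phi_i)$ witness it for $\W$, and let $\W'$, $\psi$ be as above. The contractions
\[
a_m=\sqrt{m/\pi}\int e^{-mt^2}[D\psi:D\varphi]_t\,dt\in\Cm
\]
satisfy the hypothesis of Lemma \ref{Lem=Transfer} and converge $*$-strongly to $1$. The $\W'$-compact maps $a_m\Phi_i(a_m^*\cdot a_m)a_m^*$ are uniformly bounded. Their iterated limit, first in $i$ and then in $m$, is $\id$.
\end{proof}

The bounds in the next lemma do not depend on $\|h\|$. This is the reason for using the Cauchy kernel.

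\begin{lem}\label{Lem=Inverse}
Let $h\in\Cm^+$ and $w=(1+\bar h)^{-1}$. Then $w$ is analytic for $|\operatorname{Im}\zeta|<2$, and $v=\sigma_{-i/2}(w)$ satisfies
\[
\|v\|\leq(1-\eta)^{-1},\qquad v^*(1+\bar h)v\leq(1-\eta)^{-2}.
\]
\end{lem}

\begin{proof}
For $|\zeta|\leq2$ and $\xi,\xi'\in\Hil$, \eqref{Eqn=Cauchy} and the Cauchy--Schwarz inequality give
\[
|\la(\sigma_\zeta(\bar h)-\bar h)\xi,\xi'\ra|\leq\frac{3|\zeta|}r\int\kappa(t)\|\sigma_t(h)^{1/2}\xi\|\,\|\sigma_t(h)^{1/2}\xi'\|dt\leq\frac{3|\zeta|}r\|\bar h^{1/2}\xi\|\,\|\bar h^{1/2}\xi'\| .
\]
Thus $1+\sigma_\zeta(\bar h)=w^{-1/2}(1+X_\zeta)w^{-1/2}$ with $\|X_\zeta\|\leq3|\zeta|/r<1$. So $1+\sigma_\zeta(\bar h)$ is invertible on this disc, and by real translation on the whole strip. Its inverse is the analytic extension of $\sigma_t(w)$. Finally $v=w^{1/2}Yw^{1/2}$ with $\|Y\|\leq(1-\eta)^{-1}$, and $v^*(1+\bar h)v=w^{1/2}Y^*Yw^{1/2}$.
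\end{proof}

\begin{propn}\label{Prop=SubMarkov}
If $(\M,\N,\W)$ has the Haagerup property, then $\id$ is a $u$-limit of $\W$-compact sub-Markov maps.
\end{propn}

\begin{proof}
Fix $r$ and $n$, and put $c=(1-\eta)\bar e_n\in\Cm\cap\mphi^+$. Then $\|\sigma_{\pm i/2}(c)\|\leq1$, so $\Theta=c^2\cdot c^2$ is sub-Markov.

\smallskip\noindent{\bf Step 1.} Passing to convex combinations, choose a bounded net of $\W$-compact maps $\Phi_i$ such that $\Phi_i\to\id$ in the $u$-topology and $\Phi_i(c^2)\to c^2$ strongly. The maps $\Psi_i=c\,\Phi_i(c\cdot c)\,c$ are $\W$-compact by Lemma \ref{Lem=Transfer}, and $u$-converge to $\Theta$.

As $\varphi(c\cdot c)\in\M_*$, the functionals $\varphi\circ\Psi_i=\varphi_{\Psi_i^\dagger(1)}$ converge in norm to $\varphi\circ\Theta=\varphi_{\Theta^\dagger(1)}$. By \eqref{Eqn=Haagerup} there are $k_i\in\mphi^+$ with $\Psi_i^\dagger(1)\leq1+k_i$ and $\varphi(k_i)\to0$. Put
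\[
h_i=E_\Cm(k_i)+c\,|\Phi_i(c^2)-c^2|\,c\in\Cm^+ .
\]
The weight of the second summand is at most $\|(\Phi_i(c^2)-c^2)\Lambda(c)\|\,\|\Lambda(c)\|$. Since $\Psi_i^\dagger(1)\in\Cm$, we obtain
\[
\Psi_i(1)\leq1+h_i,\qquad\Psi_i^\dagger(1)\leq1+h_i,\qquad\varphi(h_i)\to0 .
\]

\smallskip\noindent{\bf Step 2.} Let $w_i$ and $v_i$ be associated with $h_i$ as in Lemma \ref{Lem=Inverse}, and put
\[
\Xi_i=(1-\eta)^4\,w_i\bar\Psi_i(w_i\cdot w_i)w_i .
\]
These maps are $\W$-compact by Lemmas \ref{Lem=Average} and \ref{Lem=Transfer}. The KMS-adjoint of $w_i\cdot w_i$ is $v_i^*\cdot v_i$. Hence
\[
\Xi_i(1)\leq w_i(1+\bar h_i)w_i\leq1,\qquad
\Xi_i^\dagger(1)\leq(1-\eta)^4\|v_i\|^2\,v_i^*(1+\bar h_i)v_i\leq1,
\]
so $\Xi_i$ is sub-Markov. We have $0\leq1-w_i\leq1$ and $\varphi(1-w_i)\leq\varphi(h_i)\to0$, so $w_i\to1$ strongly. The net $(\bar\Psi_i)$ is bounded, and therefore $\Xi_i\to(1-\eta)^4\bar\Theta$ in the $u$-topology.

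Letting $n\to\infty$ shows that $(1-\eta)^8\id$ lies in the $u$-closure of the $\W$-compact sub-Markov maps. It remains to let $r\to\infty$.
\end{proof}

The defect $1-\Phi(1)$ will be repaired with the following maps of rank one over $\N$.

\begin{lem}\label{Lem=RankOne}
For $d,g\in\Cm^+$ with $\W(d)$ and $\W(g)$ bounded there are $\W$-compact maps $\Xi_{d,g}$ such that
\[
\Xi_{d,g}(1)=\W(d)\bar g,\qquad\Xi_{d,g}^\dagger=\Xi_{g,d},\qquad\|T_{\Xi_{d,g}}\|\leq2\|\W(d^2)\|^{1/2}\|\W(g^2)\|^{1/2}.
\]
\end{lem}

\begin{proof}
The operator $V=J\ell(\bar d^{1/2})J_\N$ intertwines both the left and the right actions of $\N$. So $F(x)=V^*xV$ is a normal completely positive bimodule map from $\M$ to $\N$, with $F(1)=\W(d)$ and $\omega\circ F=\varphi_{\bar d}$. Put $\Xi_{d,g}(x)=\bar gF(x)$. This map is completely positive and bimodular because $\bar g\in\Cm^+$, and $\varphi\circ\Xi_{d,g}\leq\|\W(g)\|\,\|d\|\varphi$.

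Write $d'=\sigma_{-i/2}(\bar d)$ and $g'=\sigma_{-i/2}(\bar g)$. By \eqref{Eqn=Cauchy} we have $\|\ell(d')\|\leq2\|\ell(d)\|$, and clearly $\|\ell(\bar g)\|\leq\|\ell(g)\|$. For $x\in\nphi$ and $n\in\N$, \eqref{Eqn=J} and \eqref{Eqn=Pairing} give
\[
\la F(x)\Omega,n\Omega\ra=\varphi_{\bar d}(n^*x)=\la\Lambda(x),\ell(d')n\Omega\ra .
\]
Hence $T_{\Xi_{d,g}}=\ell(\bar g)\ell(d')^*$. Finally \eqref{Eqn=J} yields $J\ell(d')=\ell(\bar d)J_\N$, and likewise for $g$. Therefore $JT_{\Xi_{d,g}}^*J=\ell(\bar d)\ell(g')^*=T_{\Xi_{g,d}}$.
\end{proof}

We call $\W$ \emph{normalised} if $\W(1)=p+\infty\cdot(1-p)$ for a projection $p\in\Z$. States, infinite weights and conditional expectations are normalised. Every $\W$ becomes normalised after multiplication by a positive injective operator affiliated with $\Z$, and this does not change which bimodule maps preserve it.

\begin{lem}\label{Lem=Chain}
Let $\W$ be normalised, and let $a\in\Cm$ be invertible with $0\leq a\leq1$. Then there is a KMS-symmetric $\W$-compact map $\Xi$ with $\Xi(1)=\bar a$.
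\end{lem}

\begin{proof}
The element $m=\W(pa)$ is invertible in $\Z p$. With $d=m^{-1/2}pa$, the map $\Xi_{d,d}$ is KMS-symmetric and sends $1$ to $p\bar a$. It remains to treat $q=1-p$. Put
\[
f_0=0,\qquad f_j=2^{j^2},\qquad m_j=f_{j-1}+f_j\qquad(j\geq1).
\]

We claim that $qa=\sum_ja_j$ with $a_j\in\Cm^+$ and $\W(a_j)=m_jq$. As $a$ is invertible, $\W(a^{1/2}\cdot a^{1/2})$ is semifinite on $\Cm$. Taking differences of an increasing approximate unit for it, we can write $qa=\sum_nd_n$ with $d_n\in\Cm^+$ and $\W(d_n)$ bounded. View $\Z q$ as an algebra of measurable functions. The functions $s_n=\W(d_1+\dots+d_n)$, with $s_0=0$, increase to $\infty$ almost everywhere. Divide $[0,\infty)$ into consecutive intervals $I_j$ of lengths $m_j$. Let $\alpha_{jn}\in\Z q$ be the proportion of $[s_{n-1},s_n]$ covered by $I_j$. Where $s_{n-1}=s_n$ the element $d_n$ vanishes, and there we put $\alpha_{jn}=0$. Then $a_j=\sum_n\alpha_{jn}d_n$ proves the claim.

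Now define
\[
\Xi=\Xi_{d,d}+\sum_{j\geq1}\frac{f_j}{m_jm_{j+1}}\big(\Xi_{a_j,a_{j+1}}+\Xi_{a_{j+1},a_j}\big).
\]
In the value of this series at $1$, the coefficient of $\bar a_j$ is $(f_j+f_{j-1})/m_j=1$. So the partial sums are KMS-symmetric and sub-Markov, and they increase to a KMS-symmetric sub-Markov bimodule map with $\Xi(1)=\bar a$. Since $a_j^2\leq a_j$, the GNS implementation of the $j$-th term has norm at most
\[
\frac{4f_j}{\sqrt{m_jm_{j+1}}}\leq4\sqrt{f_j/f_{j+1}}\leq4\cdot2^{-j}.
\]
Hence $T_\Xi\in\K$.
\end{proof}

\begin{tw}\label{Thm=Markov}
Let $\W$ be normalised and let $(\M,\N,\W)$ have the Haagerup property. Then $\id$ is a $u$-limit of KMS-symmetric $\N$-bimodular Markov maps whose GNS and KMS implementations lie in $\K$. For any given $r$ these maps can be taken to be $r$-averages of unital KMS-symmetric $\W$-compact maps.
\end{tw}

\begin{proof}
Let $(\Phi_i)$ be given by Proposition \ref{Prop=SubMarkov}. By Lemmas \ref{Lem=Average} and \ref{Lem=Convergence}, both $\bar\Phi_i$ and $\bar\Phi_i^\dagger$ are $\W$-compact and converge to $\id$ point-$\sigma$-weakly. For $0<\eps<1$ put
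\[
\Psi_{i,\eps}=\tfrac{1-\eps}2(\bar\Phi_i+\bar\Phi_i^\dagger),\qquad a=1-\tfrac{1-\eps}2(\Phi_i(1)+\Phi_i^\dagger(1))\in\Cm .
\]
Then $\eps\leq a\leq1$ and $1-\Psi_{i,\eps}(1)=\bar a$. Lemma \ref{Lem=Chain} gives $\Xi_{i,\eps}$ such that $\Psi_{i,\eps}+\Xi_{i,\eps}$ is unital, KMS-symmetric and $\W$-compact. For $x\geq0$ we have $0\leq\Xi_{i,\eps}(x)\leq\|x\|(1-\Psi_{i,\eps}(1))$. So these unital maps converge to $\id$ point-$\sigma$-weakly along the net and as $\eps\to0$.

By convexity, $\id$ is a $u$-limit of unital KMS-symmetric $\W$-compact maps. Their $r$-averages still converge to $\id$, are Markov by Lemma \ref{Lem=Regular}, and have both implementations in $\K$ by Lemma \ref{Lem=Average}.
\end{proof}

\section{Equivalent forms of the Haagerup property}

\begin{tw}\label{Thm=Equiv}
Let $\N\subset\M$ be an expected inclusion and let $\W$ be a normalised n.s.f.\ operator valued weight from $\M$ to $\N$. The following are equivalent:
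\begin{rlist}
\item $(\M,\N,E)$ has the relative Haagerup property of \cite{CKSVW} for some faithful normal conditional expectation $E$;
\item the same holds for every faithful normal conditional expectation $E$;
\item $(\M,\N,\W)$ has the Haagerup property;
\item there is a net of KMS-symmetric $\N$-bimodular Markov maps whose GNS and KMS implementations lie in $\K_\W$ and converge strongly to $1$.
\end{rlist}
\end{tw}

\begin{proof}
The implication (ii)$\Longrightarrow$(i) is trivial, and (i)$\Longrightarrow$(iii) follows from Proposition \ref{Prop=Independence}. Theorem \ref{Thm=Markov} and Lemma \ref{Lem=Convergence} give (iii)$\Longleftrightarrow$(iv). For (iii)$\Longrightarrow$(ii), pass to $E$ by Proposition \ref{Prop=Independence} and apply Theorem \ref{Thm=Markov}. For unital completely positive maps, point-$\sigma$-weak convergence to $\id$ implies point-strong convergence, by the Kadison--Schwarz inequality.
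\end{proof}

Every n.s.f.\ weight is a scalar multiple of a normalised one, so the case $\N=\bc$ answers the question in \cite{CS2}.

\begin{cor}
Let $\M$ have separable predual and the Haagerup approximation property. For every n.s.f.\ weight $\varphi$ on $\M$ there is a sequence of unital, $\varphi$-preserving, KMS-symmetric normal completely positive maps whose GNS and KMS implementations are compact and converge strongly to $1$.
\end{cor}

The standing hypotheses cannot be dropped. Let $\N=\bc$, let $\M$ be arbitrary, and let $\Phi$ be Markov with $T_\Phi$ compact. The separable space $(\ker T_\Phi)^\perp$ lies in $e\Hil$ for a $\sigma$-finite projection $e\in\M$. Then $\Phi(1-e)=0$, so $e=1$ and $\M$ is $\sigma$-finite. Likewise a $C_0$-semigroup which is compact for $t>0$ forces $\Hil$ to be separable. As for normalisation, take $\M=\N=L^\infty[0,1]$ and let $\W$ be multiplication by the coordinate function. The only unital bimodule map is $\id$, and $1\notin\K_\W$.

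\section{Haagerup property via Markov semigroups for weights}

From now on $\M_*$ is separable. A \emph{Markov semigroup} is a point-$\sigma$-weakly continuous semigroup $\{\Phi_t:t\geq0\}$ of Markov maps with $\Phi_0=\id$. The next lemma is a Banach space version of the construction in \cite{Sau} and \cite{JM}. Applied to the predual, it yields a unital limit.

\begin{lem}\label{Lem=Banach}
Let $X$ be a separable Banach space. For $n\in\bn$ let $\mathcal F_n$ be a set of contractions on $X$ whose strong closure contains $1$. There are $V_n\in\mathcal F_n$ such that, with $A_n=\sum_{k\leq n}(1-V_k)$, the operators $e^{-tA_n}$ converge strongly to a $C_0$-semigroup of contractions.
\end{lem}

\begin{proof}
Each $e^{-tA_n}=e^{-tn}\exp(t\sum_{k\leq n}V_k)$ is a contraction. Let $(x_j)$ be dense in $X$. Once $V_1,\dots,V_n$ are chosen, the set $\{e^{-sA_n}x_j:s\leq n,\ j\leq n\}$ is compact. Choose $V_{n+1}\in\mathcal F_{n+1}$ with $\|(1-V_{n+1})y\|\leq2^{-n}$ for all $y$ in this set. For $t,j\leq n$ Duhamel's formula gives
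\[
\|e^{-tA_{n+1}}x_j-e^{-tA_n}x_j\|=\Big\|\int_0^te^{-(t-s)A_{n+1}}(1-V_{n+1})e^{-sA_n}x_j\,ds\Big\|\leq t2^{-n}.
\]
So the semigroups converge strongly, uniformly for bounded $t$.
\end{proof}

\begin{tw}\label{Thm=Semigroup}
Let $\W$ be normalised. The following are equivalent:
\begin{rlist}
\item $(\M,\N,\W)$ has the Haagerup property;
\item there is a KMS-symmetric $\N$-bimodular Markov semigroup $\{\Phi_t:t\geq0\}$ with $T_{\Phi_t}\in\K$ and $\Phi_t^{(2)}\in\K$ for all $t>0$.
\end{rlist}
Given $\eps>0$, the semigroup in \textup{(ii)} can be chosen so that, writing $\Phi_t^{(2)}=e^{-tL}$,
\[
T_{\Phi_t}=e^{-t(L+B)},\qquad\Delta^{is}L\Delta^{-is}=L+B_s\quad(s\in\br),
\]
where $B,B_s\in\K$, $\|B\|\leq\eps$ and $\|B_s\|\leq\eps|s|$.
\end{tw}

\begin{proof}
Clearly (ii) implies (i). Assume (i), and choose $r_n\geq20$ with $\sum_n3/r_n\leq\eps$.

\smallskip\noindent{\bf Step 1: construction.} Apply Lemma \ref{Lem=Banach} to $X=\M_*$, with $\mathcal F_n$ the preadjoints of the $r_n$-averages in Theorem \ref{Thm=Markov}. We get maps $\Psi_n$ such that
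\[
\Phi_{t,n}=\exp\Big(-t\sum_{k\leq n}(\id-\Psi_k)\Big)
\]
$u$-converges to a continuous semigroup $\Phi_t$ of normal maps. Each $\Phi_{t,n}$ is a convex combination of products of the $\Psi_k$, so it is unital, bimodular and sub-Markov. These properties pass to $\Phi_t$, by lower semicontinuity of $\varphi$. By \eqref{Eqn=Pairing}, both implementations of $\Phi_{t,n}$ converge weakly to those of $\Phi_t$.

Put $S_k=\Psi_k^{(2)}\in\K$ and $L_n=\sum_{k\leq n}(1-S_k)$. Then $\Phi_{t,n}^{(2)}=e^{-tL_n}$ is self-adjoint, so $\Phi_t$ is KMS-symmetric. Thus $\Phi_t^{(2)}=e^{-tL}$ for a positive self-adjoint operator $L$.

\smallskip\noindent{\bf Step 2: the weight is preserved.} By \eqref{Eqn=Sharp}, $\sigma_{-i/2}$ intertwines $\sum_{k\leq n}(\id-\Psi_k)$ with a perturbation of it of norm at most $\eps$. Hence
\[
\|\sigma_{-i/2}(\Phi_{t,n}(x))\|\leq e^{t\eps}\|\sigma_{-i/2}(x)\|,\qquad x\in\Dom\sigma_{-i/2}.
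\]
As $\sigma_{-i/2}$ is weakly closed, the same holds for $\Phi_t$. So $\Phi_t$ is regular, and it is Markov by Lemma \ref{Lem=Regular}.

\smallskip\noindent{\bf Step 3: compactness.} The operators $R_n=(1+L_n)^{-1}$ decrease. Taking Laplace transforms shows that they converge weakly, hence strongly, to $R=(1+L)^{-1}$. In particular $e^{-tL_n}\to e^{-tL}$ strongly. Now
\[
0\leq R\leq R_n=\Big(n+1-\sum_{k\leq n}S_k\Big)^{-1}\in\frac1{n+1}+\K .
\]
So for an approximate unit $(u_\alpha)$ of $\K$ we have $\limsup_\alpha\|(1-u_\alpha)R(1-u_\alpha)\|\leq\frac1{n+1}$ for every $n$. Therefore $u_\alpha Ru_\alpha\to R$ in norm, and $R\in\K$ by \eqref{Eqn=Hereditary}. Functional calculus gives $e^{-tL}\in\K$ for $t>0$.

\smallskip\noindent{\bf Step 4: the modular group.} Let $z=-\frac14$ or $z\in i\br$. By Lemma \ref{Lem=Average} the operators $B_n(z)=\sum_{k\leq n}(S_k-S_{\Psi_k}(z))$ converge in norm to some $B(z)\in\K$ with $\|B(z)\|\leq\eps|z|$. We have $S_{\Phi_{t,n}}(z)=e^{-t(L_n+B_n(z))}$. Passing to the limit in the Dyson series gives
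\[
S_{\Phi_t}(z)=e^{-t(L+B(z))}.
\]
This proves both formulas, with $B=B(-\frac14)$ and $B_s=B(is)$. Each term of the Dyson series of $e^{-t(L+B)}$ is a Bochner integral of elements of $\K$, because $s\mapsto e^{-sL}\in\K$ is norm continuous for $s>0$. Hence $T_{\Phi_t}\in\K$.
\end{proof}

One cannot in general take $B_s=0$. The following extends \cite[Corollary 5.8]{CS2} from states to weights, by the same argument.

\begin{cor}
Let $\N=\bc$ and let $\M$ have the Haagerup approximation property. The semigroup in Theorem \ref{Thm=Semigroup} can be chosen to commute with $\sigma$ if and only if $\Delta$ is diagonalisable.
\end{cor}

\begin{proof}
If it commutes with $\sigma$, then $\Delta^{it}$ preserves the eigenspaces of $L$, which are finite dimensional and span $\Hil$. Conversely, if $\Delta$ is diagonalisable, then the strong closure $G$ of $\{\Delta^{it}:t\in\br\}$ is a compact group. Each $u\in G$ implements an automorphism $\alpha_u$ of $\M$ with $\Lambda\circ\alpha_u=u\Lambda$. Replace the maps $\Psi$ of Theorem \ref{Thm=Markov} by $\int_G\alpha_u\circ\Psi\circ\alpha_u^{-1}du$. The new maps are unital, KMS-symmetric and $\varphi$-compact, converge to $\id$, and commute with $\sigma$. In particular they equal their own averages. The construction above then yields a semigroup commuting with $\sigma$.
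\end{proof}

For states, M.\,Vernooij and M.\,Wirth \cite{VW} have shown that the modular group preserves the form domain of every KMS-symmetric Markov semigroup. For the semigroups constructed here it preserves the operator domain, with a small commutator in $\K$.

\section{Haagerup property via Dirichlet forms for weights}

Dirichlet forms for weights were introduced by S.\,Goldstein and J.M.\,Lindsay \cite{GL}. The passage from a form to a semigroup on $\M$ is delicate (see the appendix of \cite{SV}), so we prove the version we need.

Let $\mathcal D_k\subset M_k(\Hil)$ be the closure of $\{[\iota(x_{ij})]:x\in M_k(\mphi),\ 0\leq x\leq1\}$. Let $Q$ be a closed densely defined non-negative form on $\Hil$, with generator $L$. We set $Q=\infty$ outside its domain, and put $Q^{(k)}([\xi_{ij}])=\sum_{i,j}Q(\xi_{ij})$.

\begin{deft}
The form $Q$ is \emph{completely Dirichlet} if for every $k$ the nearest point projection onto $\mathcal D_k$ does not increase $Q^{(k)}$. It is \emph{conservative} if $\la e^{-tL}\iota(e_n),\iota(d)\ra\to\varphi(d)$ as $n\to\infty$, for all $t>0$ and $d\in\mphi^+$. It is \emph{$\N$-bimodular} if each $e^{-tL}$ commutes with $\N$ and $J\N J$.
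\end{deft}

\begin{lem}\label{Lem=Dirichlet}
The form $Q$ is completely Dirichlet if and only if $e^{-tL}=\Phi_t^{(2)}$ for a semigroup of KMS-symmetric sub-Markov maps. It is then conservative if and only if all $\Phi_t$ are unital.
\end{lem}

\begin{proof}
By the invariance criterion for closed convex sets \cite[Section 2.1]{Ouh}, $Q$ is completely Dirichlet if and only if each $S=e^{-tL}$, acting entrywise, preserves each $\mathcal D_k$. Implementations of sub-Markov maps clearly do so.

Conversely, let $x\in\mphi$ with $0\leq x\leq1$. Write $S\iota(x)=\lim_j\iota(y_j)$ with $0\leq y_j\leq1$, and let $y$ be a $\sigma$-weak cluster point of $(y_j)$. For $d\in\mphi$ with $0\leq d\leq1$ we have $S\iota(d)\in\mathcal D_1$, so
\[
\varphi_d(y)=\la S\iota(x),\iota(d)\ra=\la\iota(x),S\iota(d)\ra\leq\varphi(x).
\]
Hence $\varphi(y)\leq\varphi(x)$ and $S\iota(x)=\iota(y)$. Thus $S$ induces a positive map $\Phi_0$ on $\mphi$ with $\varphi\circ\Phi_0\leq\varphi$. By \eqref{Eqn=Haagerup}, $\varphi_d\mapsto\varphi_{\Phi_0(d)}$ extends to a bounded map on $\M_*$. Its adjoint $\Phi$ is normal, positive and subunital, and extends $\Phi_0$ because $S=S^*$. The same argument for matrices shows that $\Phi$ is completely positive. The last assertion holds because $\la e^{-tL}\iota(e_n),\iota(d)\ra\to\varphi_d(\Phi_t(1))$.
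\end{proof}

For states our conservative completely Dirichlet forms are therefore those of \cite[Section 6]{CS2}.

\begin{tw}\label{Thm=Dirichlet}
Let $\W$ be normalised. The following are equivalent:
\begin{rlist}
\item $(\M,\N,\W)$ has the Haagerup property;
\item there is a conservative $\N$-bimodular completely Dirichlet form on $\Hil$ whose generator satisfies $(1+L)^{-1}\in\K$.
\end{rlist}
In particular, let $\varphi$ be any n.s.f.\ weight on an infinite dimensional $\M$. Then $\M$ has the Haagerup approximation property if and only if $\xi\mapsto\sum_n\lambda_n|\la\xi,\xi_n\ra|^2$ is a conservative completely Dirichlet form for some orthonormal basis $(\xi_n)$ of $\Hil$ and some $0\leq\lambda_1\leq\lambda_2\leq\dots\to\infty$.
\end{tw}

\begin{proof}
The implication (i)$\Longrightarrow$(ii) follows from Theorem \ref{Thm=Semigroup}, Step 3 of its proof and Lemma \ref{Lem=Dirichlet}. Given (ii), Lemma \ref{Lem=Dirichlet} provides bimodular sub-Markov maps $\Phi_t$ with $\Phi_t^{(2)}=e^{-tL}\in\K$. Their averages are $\W$-compact by Lemma \ref{Lem=Average}. By dominated convergence $\bar\Phi_t^{(2)}\to1$ strongly as $t\to0$, and Lemma \ref{Lem=Convergence} gives (i). The last statement is the case $\N=\bc$, by the spectral theorem and Theorem \ref{Thm=Equiv}.
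\end{proof}

For an infinite weight, conservativity limits the growth of the eigenvalues.

\begin{propn}\label{Prop=Muntz}
Suppose that $\varphi(1)=\infty$, and that $Q$ is a conservative completely Dirichlet form whose generator $L$ has compact resolvent. Then $\sum_\lambda\lambda^{-1}=\infty$, where $\lambda$ runs over the distinct non-zero eigenvalues of $L$.
\end{propn}

\begin{proof}
Suppose that the sum is finite. In $L^2(\br_+,e^{-t}dt)$ let $F$ be the closed span of the functions $e^{-\lambda t}$, for these $\lambda$. By M\"untz's distance formula \cite[Section 4.2]{BE},
\[
\operatorname{dist}(1,F)=\prod_\lambda\frac\lambda{1+\lambda}>0 .
\]
Let $\Phi_t$ be given by Lemma \ref{Lem=Dirichlet}, let $P$ be the projection onto $\ker L$, and let $d\in\mphi^+$. The function
\[
t\mapsto\varphi_d(\Phi_t(e_n))=\la e^{-tL}\iota(e_n),\iota(d)\ra
\]
differs from the constant $\la P\iota(e_n),\iota(d)\ra$ by an element of $F$. As $n\to\infty$ it increases to the constant $\varphi(d)$. Since $\operatorname{dist}(1,F)>0$, it follows that $\la P\iota(e_n),\iota(d)\ra\to\varphi(d)$.

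Let $y_n$ be a $\sigma$-weak cluster point of $\Phi_t(e_n)$ as $t\to\infty$. Then $0\leq y_n\leq1$, $\varphi(y_n)\leq\varphi(e_n)$ and $\iota(y_n)=P\iota(e_n)$. By the previous paragraph $y_n\to1$ $\sigma$-weakly. But all $y_n$ lie in the finite dimensional space $\iota^{-1}(\ker L)\subset\mphi$. Hence $1\in\mphi$, a contradiction.
\end{proof}

\subsection{Example}
We end with an explicit construction for $(B(\ell^2),\Tr)$, which shows that Proposition \ref{Prop=Muntz} is sharp.

\begin{propn}
Let $0<\mu_1\leq\mu_2\leq\dots\to\infty$. The pair $(B(\ell^2),\Tr)$ admits a conservative completely Dirichlet form with discrete spectrum $\lambda_1\leq\lambda_2\leq\dots$ (counted with multiplicity) satisfying $\lambda_n\geq\mu_n$ for all $n$ if and only if $\sum_n\mu_n^{-1}=\infty$.
\end{propn}

\begin{proof}
Necessity is Proposition \ref{Prop=Muntz}. Assume that the series diverges, and put $\beta_0=0$ and $\beta_j=4\mu_{2j}$ for $j\geq1$. Consider the birth and death chain on $\bn$ which jumps from $j$ to $j+1$ at rate $\beta_j$ and to $j-1$ at rate $\beta_{j-1}/4$. It is reversible for the measure with masses $4^j$. It does not explode, because $\sum_j\beta_j^{-1}=\infty$ (see \cite[Chapter 3]{And}). So its transition matrices $P_t$ are stochastic.

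The associated form is the closure of the following form on finitely supported functions $f$, where $g_j=2^jf_j$:
\[
\sum_j4^j\beta_j|f_j-f_{j+1}|^2=\sum_j\beta_j|g_j-\tfrac12g_{j+1}|^2\geq\tfrac14\sum_j\beta_j|g_j|^2 .
\]
The estimate uses the triangle inequality and $\beta_j\leq\beta_{j+1}$. By the min-max principle the chain has discrete spectrum, and its $n$-th eigenvalue is at least $\mu_{2n}$.

Write $1=\sum_{j\geq1}p_j$ in $B(\ell^2)$, with $p_j$ a projection of rank $4^j$. Put $\tau_j=4^{-j}\Tr(p_j\,\cdot)$ and $D_j=4+\dots+4^j$. Choose
\[
q_j\geq\max\{\beta_j+\beta_{j-1}/4,\ 2\mu_{2D_j^2}\},
\]
let $V_t=\sum_je^{-tq_j/2}p_j$, and define
\[
\Phi_t(x)=V_txV_t+\sum_{j,k}\big(P_t(j,k)-\delta_{jk}e^{-tq_j}\big)\tau_k(x)p_j .
\]
The coefficients are non-negative, since $q_j$ is at least the total jump rate at $j$. So $\Phi_t$ is normal and completely positive. On the elements $\sum_jf_jp_j$ it acts as $P_t$. On $\bigcap_k\ker\tau_k$ it acts as $V_t\cdot V_t$, which preserves this subspace. Hence $\{\Phi_t:t\geq0\}$ is a unital semigroup, and reversibility makes it $\Tr$-symmetric and $\Tr$-preserving.

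The eigenvalues of its generator form two families. The first consists of those of the chain. The second consists of the numbers $(q_j+q_k)/2$, with eigenvectors in $p_jB(\ell^2)p_k$, traceless if $j=k$. List the second family by increasing $m=\max(j,k)$. Its $n$-th member has $n\leq D_m^2$, so it is at least $q_m/2\geq\mu_{2n}$. Interleaving the two lists enumerates all eigenvalues in such a way that the $n$-th is at least $\mu_n$. Hence $\lambda_n\geq\mu_n$ for all $n$.
\end{proof}

For instance, $\lambda_n\geq n\log(n+1)$ can be achieved, while $\lambda_n\geq n\log^2(n+1)$ cannot.

\end{document}
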